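\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}[section]

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Periods of Functional Tilings Violating\\ the Coven--Meyerowitz Condition (T2)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $M=p^4q^2$ with primes $p<q<p^2$, Kiss, Londner, Matolcsi and Somlai found nonnegative, positive definite step functions with $f(0)=g(0)=1$ and $f*g=\one_{\ZZ_M}$ which satisfy the Coven--Meyerowitz condition (T1) but not (T2). We construct such pairs whenever $M$ is divisible by $p^4q^2$ with $p<q$, or by the squares of three distinct primes. We prove that this condition is also necessary if $M$ is a square, and if $M$ has two prime factors, apart from one family which we leave open. We determine all patterns of exponents for which such pairs exist whatever the primes are. Finally, we give an example with square-free $M$.
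\end{abstract}

\section{Introduction}

\subsection{The Coven--Meyerowitz conditions}

For a real function $f$ on $\ZZ_M$ we write
\[
F(X)=\sum_{z=0}^{M-1}f(z)X^z,\qquad \hat f(\xi)=F(e^{-2\pi i\xi/M}),\qquad |f|=\sum_z f(z)=\hat f(0)
\]
for its mask polynomial, its Fourier transform and its total weight. We call $f$ a \emph{step function} if $f(z)$ depends only on the order of $z$. Then $\hat f$ is a real step function too. For $d\mid M$, the cyclotomic polynomial $\Phi_d$ divides $F$ exactly when $\hat f$ vanishes on the elements of order $d$. Let $S_F$ be the set of prime powers $s\mid M$ with $\Phi_s\mid F$. The two conditions of Coven and Meyerowitz are the following.
\begin{itemize}
\item[(T1)] $|f|=\prod_{s\in S_F}\Phi_s(1)$.
\item[(T2)] If $s_1,\dots,s_k\in S_F$ are powers of distinct primes, then $\Phi_{s_1\cdots s_k}\mid F$.
\end{itemize}
They were introduced for sets in \cite{CM}. That paper shows that together they imply tiling, that every tile satisfies (T1), and that a tile satisfies (T2) if its size has at most two prime factors. Tiles of cyclic groups of square-free order also satisfy (T2); see \cite[Section 4]{Shi}. A proof of (T2) for all tiles has recently been announced by Prajapati \cite{P}.

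\subsection{Functional pd-tilings}

The following relaxation of tiling comes from \cite{KMMS} and \cite{KLMS}.

\begin{definition}
A pair $(f,g)$ of functions on $\ZZ_M$ is a \emph{functional pd-tiling} if $f,g,\hat f,\hat g\ge0$, $f(0)=g(0)=1$ and $f*g=\one_{\ZZ_M}$. We call it \emph{admissible} if, in addition, $f$ and $g$ are step functions and both satisfy (T1). We call $M$ \emph{rigid} if both members of every admissible pair on $\ZZ_M$ satisfy (T2).
\end{definition}

Kiss, Londner, Matolcsi and Somlai \cite{KLMS} observed that a tiling of $\ZZ_M$ by sets can be averaged to an admissible pair with the same cyclotomic divisors. They asked, in our terminology, whether every $M$ is rigid. Their main theorem gives a counterexample for $M=p^4q^2$ with $p<q<p^2$. By computer they found further examples for $M=3^25^27^2$, and none for $M=p^\alpha q^\beta$ with $\beta=1$, $\alpha\le6$ or $\beta=2$, $\alpha\le3$.

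The later work known to us concerns the case where one factor is a set. Kiss, Marshall, Matolcsi and Somlai \cite{KMaMS} construct nonnegative complements of tiles which satisfy (T1) and violate (T2), but these complements are not positive definite. Fan and Kiss \cite{FK} show that a subset of $\ZZ_{p^aq^b}$ with a normalized nonnegative positive definite complement is a tile, and that this fails for three primes. Our proofs do not depend on any of these results.

\subsection{Main results}

Our first result removes the restriction $q<p^2$, and replaces the single period $3^25^27^2$ by all periods $(pqr)^2$.

\begin{theorem}\label{main}
Suppose that
\begin{equation}\label{star}
p^4q^2\mid M\ \text{ for some primes } p<q,\quad\text{or}\quad (pqr)^2\mid M\ \text{ for some distinct primes } p,q,r.
\end{equation}
Then there is an admissible pair $(f,g)$ on $\ZZ_M$ such that neither $f$ nor $g$ satisfies (T2).
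\end{theorem}

The second result is a converse for two primes.

\begin{theorem}\label{two}
Let $p<q$ be primes. Then $p^aq^b$ is rigid in each of the following cases:
\[
b\le1;\qquad a\le2;\qquad a=3\ \text{and}\ b=2;\qquad a=3\ \text{and}\ q>p^2.
\]
\end{theorem}

This proves the non-existence statements suggested by the experiments in \cite{KLMS}, for all primes. It also shows that every proper divisor of $p^4q^2$ is rigid. The two theorems together give the following classification.

\begin{corollary}\label{squares}
A perfect square $M$ fails to be rigid if and only if it satisfies \eqref{star}. The same is true if $M$ has at most two prime factors, or if all exponents in $M$ are at least $2$, provided that $M$ is not of the form $p^3q^b$ with $p<q<p^2$ and $b\ge3$.
\end{corollary}

Primes which divide $M$ only once behave differently. Let $\tau(N)$ be the number of divisors of $N$.

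\begin{theorem}\label{simple}
\begin{itemize}
\item[(i)] If $N$ is rigid, then $Nq$ is rigid for all but at most $16^{\tau(N)}$ primes $q\nmid N$.
\item[(ii)] The square-free number $2\cdot3\cdot5\cdot7\cdot19\cdot37$ is not rigid.
\end{itemize}
\end{theorem}

Thus exceptional primes do occur in (i), and rigidity is not determined by the exponents of $M$. As a statement about exponents, however, Theorem \ref{main} is best possible.

\begin{corollary}\label{types}
Let $n_1,\dots,n_K\ge1$. The following are equivalent.
\begin{itemize}
\item[(a)] For every choice of primes $p_1<\dots<p_K$, the number $\prod p_i^{n_i}$ is not rigid.
\item[(b)] Three of the $n_i$ are at least $2$, or $n_i\ge4$ and $n_j\ge2$ for some $i<j$.
\end{itemize}
\end{corollary}

We have not been able to decide the family excluded in Corollary \ref{squares}.

\begin{problem}
Is $p^3q^b$ rigid when $p<q<p^2$ and $b\ge3$?
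\end{problem}

By Proposition \ref{key}, in a counterexample one of $S_F,S_G$ would contain $p^3$ and no other power of $p$.

In Section \ref{sec2} we cut an admissible pair into slices along one prime, and prove Theorem \ref{simple}(i). Section \ref{sec3} applies the slicing to prove Theorem \ref{two}. Section \ref{sec4} contains the constructions, which can be read independently. There we find a small functional pd-tiling which violates both (T1) and (T2), and we restore (T1) by combining it with a second one in which the roles of the two functions are exchanged.

\section{Slicing along a prime}\label{sec2}

For step functions on $\ZZ_N$ put $\ip{h}{h'}=\sum_xh(x)h'(x)=\frac1N\sum_\xi\hat h(\xi)\hat h'(\xi)$. A nonzero function with nonnegative Fourier transform has a positive maximum at $0$. Hence
\begin{equation}\label{basic}
\ip{h}{h'}\le |h|\,h'(0)\quad\text{if } h,\hat h'\ge0,\qquad\qquad
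\ip{h}{h'}\ge |h||h'|/N\quad\text{if } \hat h,\hat h'\ge0.
\end{equation}

Let $(f,g)$ be admissible on $\ZZ_M$. Then $\hat f\hat g=M\delta_0$, and $(f*g)(0)=1$ gives $fg=\delta_0$. Every prime power dividing $M$ lies in $S_F\cup S_G$. By (T1) and $|f||g|=M$, it lies in exactly one of these two sets.

Write $M=Nq^b$ with $q$ prime, $q\nmid N$ and $b\ge1$, and identify $\ZZ_M$ with $\ZZ_N\times\ZZ_{q^b}$. Let $y_j\in\ZZ_{q^b}$ have order $q^j$. Define step functions on $\ZZ_N$ by
\[
u^{(j)}(x)=\sum_{y:\,q^jy=0}f(x,y)\qquad(0\le j\le b)
\]
and
\[
A^{(j)}(x)=q^{j-1}f(x,y_j),\qquad B^{(j)}=u^{(j-1)}-A^{(j)}\qquad(1\le j\le b).
\]
Then $u^{(j)}=qA^{(j)}+B^{(j)}$. A character of $\ZZ_{q^b}$ of order $q^{b-j+1}$ equals $1$ on the elements of order less than $q^j$. Its sum over the elements of order $q^j$ is $-q^{j-1}$, and its sum over those of any higher order is $0$. Therefore
\begin{equation}\label{fourier}
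\hat f(\xi,0)=\hat u^{(b)}(\xi),\qquad \hat f(\xi,\eta)=\hat B^{(j)}(\xi)\quad\text{if $\eta$ has order } q^{b-j+1}.
\end{equation}
Define $v^{(j)},C^{(j)},D^{(j)}$ from $g$ in the same way.

We call the passage from index $j-1$ to index $j$ a \emph{stage}. It is an \emph{$f$-stage} if $q^{b-j+1}\in S_F$, and a \emph{$g$-stage} otherwise. From now on we divide $u^{(j)},A^{(j+1)},B^{(j+1)}$ by $q^t$, and $v^{(j)},C^{(j+1)},D^{(j+1)}$ by $q^{j-t}$, where $t$ is the number of $f$-stages among the first $j$. When discussing a single stage we drop the indices and write it as $(u,v)\to(u',v')$. Then
\begin{equation}\label{stage}
u=A+B,\qquad v=C+D,\qquad A,C,\hat B,\hat D\ge0,\qquad AC=0,\qquad \hat B\hat D=0,
\end{equation}
and
\begin{equation}\label{moves}
\begin{array}{llll}
\text{in a $g$-stage:}& u'=qA+B,& v'=C+D/q,& |D|=0<|B|;\\[2pt]
\text{in an $f$-stage:}& u'=A+B/q,& v'=qC+D,& |B|=0<|D|.
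\end{array}
\end{equation}

\begin{lemma}\label{mono}
The functions $u^{(j)}$ and $\hat u^{(j)}$ are nonnegative. As $j$ increases, the support of $u^{(j)}$ and the weight $|u^{(j)}|$ do not decrease, and the support of $\hat u^{(j)}$ does not increase. The same holds for $v^{(j)}$. Moreover $u^{(0)}(0)=v^{(0)}(0)=1$, $u^{(0)}v^{(0)}=\delta_0$, and $\ip{u^{(j)}}{v^{(j)}}=1$ for all $j$.
\end{lemma}

\begin{proof}
In either kind of stage $u'$ is a positive multiple of $u+(q-1)A=qu-(q-1)B$. Together with $u^{(0)},\hat u^{(b)}\ge0$, this gives the claims on signs and supports. The weights are read off from \eqref{moves}. The functions $u^{(0)},v^{(0)}$ are restrictions of $f,g$. Finally $\ip AC=\ip BD=0$, so both $\ip uv$ and $\ip{u'}{v'}$ equal $\ip AD+\ip BC$.
\end{proof}

\begin{definition}
A $g$-stage is \emph{idle} if $\ip AD=0$, and an $f$-stage is \emph{idle} if $\ip BC=0$. All other stages are \emph{active}.
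\end{definition}

In a $g$-stage we have $\ip AD=\ip Av=q\ip A{v'}=\ip uD=\ip{u'}D/q$. So in an idle $g$-stage
\begin{equation}\label{idle}
Av=Av'=0,\qquad \hat u\hat D=\hat u'\hat D=0.
\end{equation}
Symmetrically, $Cu=Cu'=0$ and $\hat v\hat B=\hat v'\hat B=0$ in an idle $f$-stage.

The next proof pairs a member of one admissible pair with a member of another. This is a form of complementary slackness for the Delsarte linear programs discussed in \cite[Section 2]{KLMS}.

\begin{proof}[Proof of Theorem \ref{simple}(i)]
Suppose that $Nq$ is not rigid, and choose an admissible pair on $\ZZ_{Nq}$ in which (T2) fails. Exchanging $f$ and $g$ if necessary, we may assume that its only stage is a $g$-stage.

We claim that this stage is active. If it is idle, then \eqref{idle} gives $u'(0)=1$ and $\hat u'\hat v=\hat u'\hat v'=N\delta_0$. So $(u',v)$ is a functional pd-tiling of $\ZZ_N$. The prime-power orders at which $\hat u'$ vanishes are those in $S_F$. Hence $\hat v$ vanishes at those in $S_G\setminus\{q\}$, and at no others since $\hat v\ge\hat v'$. As $|u'|=|f|$ and $|v|=|g|/q$, the pair $(u',v)$ is admissible, and both members satisfy (T2) because $N$ is rigid. By \eqref{fourier}, $f$ satisfies (T2). So does $g$, since a zero $\xi$ of $\hat v=\hat v'+(1-1/q)\hat D$ gives $\hat g(\xi,\eta)=0$ for every $\eta$. This contradiction proves the claim.

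Attach to $q$ the supports of $u$, $A$, $\hat u'$ and $\hat B$. There are at most $16^{\tau(N)}$ possibilities. Suppose that a second such prime $\tilde q$, whose data we mark by tildes, has the same four supports. Then $|u'|=|\tilde u'|$ by (T1), and the equality of supports gives
\[
\ip{A}{\tilde C}=\ip{B}{\tilde D}=0,\qquad \ip{u}{\tilde v}=1,\qquad \ip{u'}{\tilde v'}=|u'||\tilde v'|/N=1.
\]
Expanding the last two equations, we get
\[
\ip{A}{\tilde D}+\ip{B}{\tilde C}=\frac{q}{\tilde q}\ip{A}{\tilde D}+\ip{B}{\tilde C}.
\]
Now $\ip{A}{\tilde D}=\ip{A}{\tilde v}$ is positive, because $\ip{\tilde A}{\tilde v}>0$ and $A,\tilde A$ have the same support. Hence $q=\tilde q$.
\end{proof}

\section{Periods with two prime factors}\label{sec3}

We now take $N=p^a$, where $p\ne q$ is prime. We may assume $a,b\ge1$, as otherwise (T2) is vacuous.

Let $H_i$ be the subgroup of $\ZZ_{p^a}$ of order $p^i$, and call the set of elements of order $p^i$ \emph{level $i$}. For a step function $h$, let $h_i$ be its value on level $i$, and let $h(H_i)$ be its sum over $H_i$. For $1\le i\le a$, let $\hat h[i]$ be the value of $\hat h$ at order $p^{a-i+1}$. The computation which gave \eqref{fourier} shows that
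\begin{equation}\label{level}
\hat h[i]=h(H_{i-1})-p^{i-1}h_i=h(H_i)-p^ih_i=\frac{p\,h(H_{i-1})-h(H_i)}{p-1}.
\end{equation}
In particular,
\begin{equation}\label{growth}
0\le p^{i-a}|h|\le h(H_i)\le p\,h(H_{i-1})\qquad\text{if }\hat h\ge0.
\end{equation}

Call $i\ge1$ an \emph{$f$-level} if $p^{a-i+1}\in S_F$, and a \emph{$g$-level} otherwise. At a $g$-level we have $\hat v^{(b)}[i]=0$, and $\hat u^{(j)}[i]>0$ for all $j$ by Lemma \ref{mono}. Condition (T2) for $g$ says that $\hat D[i]=0$ for every $g$-level $i$ and every $g$-stage. The symmetric statements hold for $f$.

\begin{lemma}\label{easy}
Both $f$ and $g$ satisfy (T2) if all stages are idle, or if one of $|f|,|g|$ is not divisible by $pq$.
\end{lemma}

\begin{proof}
The first case follows from \eqref{idle} and the remarks just made.

In the second case we may rename the functions and the primes so that $|f|=p^t$. Then (T2) is vacuous for $f$, all stages are $g$-stages, and there are $t$ $f$-levels. The sequence $u^{(b)}(H_i)$ is nondecreasing, starts at a value at least $1$, ends at $p^t$, and is multiplied by $p$ at each $f$-level. Hence $u^{(b)}$ vanishes on each $g$-level $i$. So do $u$, $A$ and $B$ in every stage. By \eqref{level} and \eqref{growth}, $\hat B[i]=B(H_i)\ge p^{i-a}|B|>0$, and therefore $\hat D[i]=0$.
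\end{proof}

This settles the cases $a=1$ and $b=1$ of Theorem \ref{two}. If $a\in\{2,3\}$ and $p$ divides both weights, then one of the weights is divisible by $p$ exactly once. So the theorem will follow from the next proposition.

\begin{proposition}\label{key}
Let $p<q$ and $a\in\{2,3\}$. Suppose that there is exactly one $f$-level $k$, and that some stage is active. Then $a=3$, $q<p^2$, $k=1$ and $b\ge3$.
\end{proposition}

We keep these hypotheses for the rest of the section. By (T1) and Lemma \ref{mono}, $|u^{(j)}|\le p$ and $|v^{(j)}|\le p^{a-1}$, with equality for $j=b$. We use the test functions
\[
s_i=\delta_0+p^{1-i}\one_{H_i\setminus H_{i-1}}\quad(1\le i\le a),\qquad
\sigma=\one_{H_{k-1}}+\tfrac1p\one_{H_a\setminus H_k}.
\]
They are averaged autocorrelations of the standard tiles used in \cite{CM,LL}. We have $\ip h{s_i}=h_0+(p-1)h_i$, and in particular $\ip h{s_1}=h(H_1)$. By \eqref{level},
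\[
|s_i|=p,\quad \hat s_i\ge0,\quad \hat s_i[i]=0;\qquad
|\sigma|=p^{a-1},\quad \hat\sigma[k]=p^{k-1},\quad \hat\sigma[i]=0\ \ (i\ne k).
\]
We derive one set of constraints starting from $j=0$ and another starting from $j=b$. Then we compare them at the last active stage.

\subsection{Constraints from the first slice}

In every stage $A+C\ne0$, since $|A|=|u|$ or $|C|=|v|$. Consider the lowest level on which $A+C$ is positive. We say that $f$ \emph{leads} if $A$ is positive there, and that $g$ leads otherwise. Thus $C_0=0$ if $f$ leads, and $A_0=0$ if $g$ leads. An $f$-stage led by $g$, or a $g$-stage led by $f$, will be called \emph{reversed}.

\begin{lemma}\label{rev}
In a reversed $g$-stage, $C$ is positive on at least two levels. In a reversed $f$-stage, so is $A$.
\end{lemma}

\begin{proof}
Suppose that in a reversed $g$-stage $C$ is supported on a single level $i$. Then $i\ge1$ and $v'(H_{i-1})=v(H_{i-1})/q\le|v|/q$, while $v'(H_i)\ge|C|=|v|$. This contradicts \eqref{growth}, as $q>p$. The other case is symmetric.
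\end{proof}

For a given index $j$, let $\varepsilon$ be the number of reversed $f$-stages minus the number of reversed $g$-stages among the first $j$ stages. Put $U=q^{\varepsilon}u^{(j)}$ and $V=q^{-\varepsilon}v^{(j)}$.

\begin{lemma}\label{left}
The following hold for every $j$.
\begin{itemize}
\item[(a)] $U_0\le1$ and $V_0\le1$.
\item[(b)] If $\ip U{s_i}>1$, then $\ip V{s_i}\le1$.
\item[(c)] If $\hat V[1]=0$, then $U(H_1)\le1$.
\item[(d)] $\varepsilon\in\{0,1\}$. If $\varepsilon=1$, then $a=3$, $q<p^2$, and the bounds on $V$ in (a) and (b) are strict.
\end{itemize}
\end{lemma}

\begin{proof}
For $j=0$, statements (a)--(c) follow from $U_0=V_0=1$ and $UV=\delta_0$. We proceed by induction. In this proof only, we multiply $A,B$ by $q^\varepsilon$ and $C,D$ by $q^{-\varepsilon}$, so that $U=A+B$ and $V=C+D$.

In a stage led by $g$, whether reversed or not, $U'=qA+B$ and $V'=C+D/q$. Since $A_0=0$, we have $U'_0=U_0$ and $V'_0\le V_0$. If $A_i=0$, then
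\[
\ip{U'}{s_i}=\ip U{s_i},\qquad \ip{V'}{s_i}\le\ip V{s_i}.
\]
If $A_i>0$, then $C_i=0$, and \eqref{basic} gives
\[
\ip{V'}{s_i}\le C_0+pD_0/q\le V_0.
\]
For a stage led by $f$ the same holds with the two functions exchanged. This proves (a) and (b). In a reversed $f$-stage $|D|>0$, so the three estimates for $V'$ are strict. The induction then keeps the bounds on $V$ strict in all later slices.

For (c), suppose that $\hat V'[1]=0$. Then $1$ is a $g$-level, and $\hat C[1]\le0$, that is, $C_1\ge C_0$.

If $g$ leads, then $A_1=0$, since otherwise $C_0=C_1=0$ and $f$ would lead. So $A$ vanishes on $H_1$, and $\hat B[1]=\hat U[1]>0$. Thus $\hat D[1]=0$ and $\hat V[1]=0$, which gives $U'(H_1)=U(H_1)\le1$.

If $f$ leads and $C_1=0$, then $\hat C[1]=0$. So $\hat V[1]=0$ and $U'(H_1)\le U(H_1)\le1$. If $f$ leads and $C_1>0$, then $U'(H_1)\le U_0\le1$ by the estimate above.

Finally, write $(u,v)$ for the $j$-th slice. By \eqref{basic} and (a), the number $\ip uv=1$ is at most $|u|v_0\le pq^{\varepsilon}$, and also at most $|v|u_0\le p^{a-1}q^{-\varepsilon}$. This gives the rest of (d).
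\end{proof}

\subsection{Constraints from the last slice}

\begin{lemma}\label{right}
Suppose that all stages after the slice $(u,v)$ are idle. Then
\begin{itemize}
\item[(a)] $u_i\,\hat v[i]=0$ for every $g$-level $i$, and $v_k\,\hat u[k]=0$;
\item[(b)] $\ip u\sigma=\ip v{s_k}=1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $i$ be a $g$-level with $u_i>0$. Then $u_i$ and $\hat u[i]$ are positive in all later slices as well. So $\hat D[i]=0$ in each later $g$-stage. In each later $f$-stage $C_i=0$, and hence $\hat C[i]\ge0$. Thus $\hat v[i]$ never decreases, and its final value is $0$. The second statement is symmetric.

(b) For the last slice, $\ip u\sigma=1$ by Parseval's identity. We check that the remaining stages do not change $\ip u\sigma$. In an idle $f$-stage $|B|=\hat B[k]=0$, so $\ip B\sigma=0$. In an idle $g$-stage $A_0=0$. If $A_i>0$ at a $g$-level $i$, then $u'_i>0$ and $v'_i=0$, so $\hat v'[i]=v'(H_i)>0$, contrary to (a). Hence $A$ is supported on level $k$, and $\ip A\sigma=0$.

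In the same way $\ip v{s_k}=1$ for the last slice. In an idle $g$-stage $|D|=0$ and $\hat D[i]=0$ for all $i\neq k$, so $\ip D{s_k}=0$. In an idle $f$-stage $C_0=0$, and $C_k=0$ by (a), so $\ip C{s_k}=0$.
\end{proof}

\subsection{The last active stage}

\begin{proof}[Proof of Proposition \ref{key}]
Let $(u,v)\to(u',v')$ be the last active stage, so that Lemma \ref{right} applies to $(u',v')$. The symbols $\varepsilon,U,V$ refer to $(u,v)$. We first note that
\begin{equation}\label{obs}
\text{if $i$ is a $g$-level and $A_i>0$, then $C$ vanishes on $H_i$.}
\end{equation}
Indeed, $u'_i>0$ forces $\hat v'[i]=0$, so $\hat C[i]\le0$. On the other hand $C_i=0$, so $\hat C[i]=C(H_i)$.

\medskip\noindent
\emph{Case 1: the stage is an $f$-stage.}
Since $B\ne0$ and $|B|=0$, there is a largest $e$ with $\hat B[e]>0$. By \eqref{level}, $B(H_i)=0$ for $i\ge e$. So $B$ is supported in $H_e$, with $B_e<0$ and $B(H_{e-1})>0$. Hence $A_e=u_e-B_e>0$ and $C_e=0$. As $\ip BC\ne0$, we get $C(H_{e-1})>0$, and \eqref{obs} gives $e=k$.

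Suppose that $A_i>0$ for a $g$-level $i$. By \eqref{obs}, $i<k-1$. So $i=1$, $k=3$, $C_2>0$ and $A_2=0$. Also $\hat v[1]=\hat v'[1]=0$, because $C$ vanishes on $H_1$. Now Lemma \ref{left}(c) gives the contradiction
\[
1=\ip{u'}\sigma=A(H_1)+B(H_2)/q<A(H_1)+B(H_1)=u(H_1)\le1.
\]

Thus $A$ is supported on levels $0$ and $k$. A reversed stage would have $A_0=0$, contrary to Lemma \ref{rev}. So $f$ leads, and $C_0=0$. We have
\begin{equation}\label{one}
1=\ip{u'}\sigma=A_0+B(H_{k-1})/q.
\end{equation}
Since $A_0+B_0=u_0\le1$ and $0<B(H_{k-1})\le p^{k-1}B_0$, this forces $q\le p^{k-1}$. So $k=a=3$ and $q<p^2$. Moreover $u_0\ge A_0+B(H_2)/p^2\ge q/p^2>1/q$, so $\varepsilon=0$.

By \eqref{growth}, both $\ip B{s_1}=B(H_1)$ and $\ip B{s_2}=B_0+(B(H_2)-B(H_1))/p$ are at least $B(H_2)/p$. So \eqref{one} gives $\ip u{s_i}>1$ for $i=1,2$. This has two consequences. First, $\ip v{s_1}\le1$ and $\ip v{s_2}\le1$ by Lemma \ref{left}(b). Second, $u_1,u_2>0$, so that $\hat v'[1]=\hat v'[2]=0$. By Parseval's identity, $\ip{v'}{s_3}=1$ then means $|v'|=p^2$.

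Since $C_0=C_3=0$, we also have $\ip v{s_3}=1$. Since $\hat D[3]=0$, we have $D(H_2)=|D|/p$. Using $s_1+ps_2-ps_3=\one_{H_2}-\frac1p\one_{H_3\setminus H_2}$, we obtain
\[
1\ge\ip v{s_1+ps_2-ps_3}=|C|+\frac{|D|}{p^2}>\frac{q|C|+|D|}{p^2}=\frac{|v'|}{p^2}=1.
\]
So this case cannot occur.

\medskip\noindent
\emph{Case 2: the stage is a reversed $g$-stage.}
By Lemma \ref{left}(d), $\varepsilon=1$ and $a=3$. So $U=qu$ and $V=v/q$. By Lemma \ref{rev}, $C$ is positive on two levels above the lowest level of $A$, and hence $A(H_1)>0$.

We have $v'_0=V_0<1=\ip{v'}{s_k}$. So $v'_k>0$, and therefore $\hat u'[k]=0$. This implies $\hat A[k]\le0$, so $A_k>0$ by \eqref{level}, and $C_k=0$. It follows that $C$ is positive on both $g$-levels, and $A$ is supported on levels $0$ and $k$. Also $D_k=qv'_k>0$, whereas $D_3=-\hat D[3]/p^3\le0$. Thus $k\le2$, which gives $\ip A{s_k}\ge|A|/p$. By \eqref{basic} and Parseval's identity,
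\[
\ip U{s_k}\ge\frac{q|A|}{p}+\frac{q|B|}{p^2}>\frac{|u'|}{p}=\ip{u'}\sigma=1.
\]
But $C_0=C_k=0$ gives $\ip V{s_k}=\ip{v'}{s_k}=1$. This contradicts the strict form of Lemma \ref{left}(b).

\medskip\noindent
\emph{Case 3: the stage is a $g$-stage led by $g$.}
By \eqref{obs}, $A$ is supported on level $k$. As the stage is active, $A_k>0$ and $D_0>0$. Hence $C_k=0$, and
\[
1=\ip{v'}{s_k}\le C_0+pD_0/q<v_0.
\]
So $\varepsilon=1$, both before and after this stage. In particular $a=3$ and $q<p^2$.

Suppose that $k\ne1$. Then $u'_1=0$ or $\hat v'[1]=0$. In either case Lemma \ref{left} gives $u'(H_1)\le1/q$. Since $\hat\sigma\le p\hat s_1$, we get $1=\ip{u'}\sigma\le p\,u'(H_1)\le p/q$, which is false. Thus $k=1$.

\medskip

It remains to show that $b\ge3$. As $\varepsilon=1$, a reversed $f$-stage precedes our stage. Suppose that $b=2$, so that these are the only two stages. Denote the data of the first by $u^*,v^*,A^*,B^*,C^*,D^*$. Then
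\[
u=A^*+B^*/q,\qquad v=qC^*+D^*,\qquad |u|=|u^*|,\qquad |u'|=p,\qquad |v|=p^2.
\]
Here $A^*_0=0$ and $u_0=1/q$. Also $C^*_0+D^*_0=1$, and both terms are positive because $v_0>1$ and $|D^*|>0$.

From $\hat u'[1]=0$ and $\hat A[1]<0$ we get $\hat u[1]>0$ and $\hat B[1]>0$. The latter gives $\hat D[1]=0$, so $1=v'(H_1)=C_0+pD_0/q$ and $\hat v[1]=C_0<1$. The former gives $\hat B^*[1]>0$, since $\hat A^*[1]\le0$. So $\hat D^*[1]=0$ and $v^*_1\ge D^*_1=D^*_0>0$. Hence $u^*_1=0$, and the nonnegative numbers $\alpha=A^*(H_1)$ and $\beta=B^*(H_1)$ have sum $1$.

The identity $\ip u\sigma=\ip{u'}\sigma=1$ reads
\begin{equation}\label{mass}
|u|-u(H_1)=\frac{p(q-1)}{q}\ge\frac{p^2}{q}.
\end{equation}
If $A^*_1=0$, then $u(H_1)=1/q$ and $|u|\le p^2/q$. If $A^*_3=0$, then $u_3=B^*_3/q\le0$, so $|u|=u(H_2)\le p^2/q$. If $A^*_2=0$, then $|u|\le p\,u(H_2)\le p(\alpha+p\beta/q)$, so
\[
|u|-u(H_1)\le(p-1)\alpha+\frac{p^2-1}{q}\beta<\frac{p(q-1)}{q}.
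\]
Each of these contradicts \eqref{mass}. So $A^*$ is positive on levels $1,2,3$, and $C^*=C^*_0\delta_0$. Then $qC^*_0=\hat v[1]<1$, and $D^*_0>1-1/q>1/p$.

For $i=2,3$ we now have $\hat v[i]>0=\hat v'[i]$. So $\hat D[i]>0$ and $\hat B[i]=0$. By the last expression in \eqref{level},
\[
\hat u[i]=|A|=\frac{p-|u|}{q-1}<\frac{p-|u^*|}{p-1}\le\hat u^*[i].
\]
Therefore $\hat B^*[i]>0$ and $\hat D^*[i]=0$. Thus $D^*$ is constant, and $|v|\ge p^3D^*_0>p^2$. This contradiction completes the proof of Proposition \ref{key}, and of Theorem \ref{two}.
\end{proof}

\section{Constructions violating (T2)}\label{sec4}

For a nonzero nonnegative step function $f$, define its \emph{defect}
\[
\Lambda(f)=|f|\Big/\prod_{s\in S_F}\Phi_s(1).
\]
Condition (T1) says that $\Lambda(f)=1$. We begin with a pair which violates both conditions.

\begin{proposition}\label{block}
Let $p,r,q$ be primes with $p,r<q$, where $p=r$ is allowed. Put
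\[
\lambda(p,r,q)=\frac{d}{p(q-1)},\qquad\text{where } d=q(p+r-1)-pr.
\]
There is a functional pd-tiling $(f,g)$ of $\ZZ_{prq}$ by step functions such that $\Lambda(f)=\lambda(p,r,q)$, $\Lambda(g)=1/\lambda(p,r,q)$, and $g$ violates (T2).
\end{proposition}

\begin{proof}
Note that $d=p(q-r)+q(r-1)>0$. Write the elements of the group as $(x,y)\in\ZZ_{pr}\times\ZZ_q$, and let $H$ be the subgroup of $\ZZ_{pr}$ of order $p$. Define nonnegative step functions by the following tables.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c||c|c}
f&y=0&y\ne0\\ \hline\hline
x=0&1&0\\ \hline
x\in H\setminus\{0\}&0&\frac1{q-1}\\ \hline
x\notin H&\frac{q-p}{p(q-1)}&0
\end{array}
\qquad\qquad
\begin{array}{c||c|c}
g&y=0&y\ne0\\ \hline\hline
x=0&1&\frac{p(q-r)}d\\ \hline
x\in H\setminus\{0\}&\frac{q(r-1)}d&0\\ \hline
x\notin H&0&\frac qd
\end{array}
\]
The Fourier transform in $y$ sends a row $(c_0,c_1)$ to $(c_0+(q-1)c_1,\ c_0-c_1)$. The transform in $x$ sends a column $(c_0,c_1,c_2)$ to
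\[
\bigl(c_0+(p-1)c_1+p(r-1)c_2,\quad c_0+(p-1)c_1-pc_2,\quad c_0-c_1\bigr).
\]
These are its values at $0$, on $H^\perp\setminus\{0\}$, and outside $H^\perp$, where $H^\perp$ is the subgroup of order $r$. We obtain
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c||c|c}
(q-1)\hat f&\eta=0&\eta\ne0\\ \hline\hline
\xi=0&d&r(q-p)\\ \hline
\xi\in H^\perp\setminus\{0\}&q(p-1)&0\\ \hline
\xi\notin H^\perp&0&q
\end{array}
\qquad
\begin{array}{c||c|c}
\frac d{pq}\,\hat g&\eta=0&\eta\ne0\\ \hline\hline
\xi=0&r(q-1)&0\\ \hline
\xi\in H^\perp\setminus\{0\}&0&r\\ \hline
\xi\notin H^\perp&q-r&0
\end{array}
\]
So $\hat f,\hat g\ge0$ and $\hat f\hat g=prq\,\delta_0$. The set $S_F$ is $\{p\}$ if $p\ne r$, and $\{p^2\}$ if $p=r$. In both cases $S_G=\{r,q\}$. This gives the stated defects. Finally, $\hat g$ is positive at order $rq$, so $g$ violates (T2).
\end{proof}

For $r=p$, the number $d$ and the values of $g$ on the subgroup of order $pq$ also occur in the example of \cite[Section 4]{KLMS}.

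The next lemma is a functional version of the familiar way of combining a tiling of a subgroup with a tiling of the quotient.

\begin{lemma}\label{stack}
Let $(f_1,g_1)$ and $(f_2,g_2)$ be functional pd-tilings of $\ZZ_{M_1}$ and $\ZZ_{M_2}$ by step functions, where $M_1,M_2$ need not be coprime. Then $\ZZ_{M_1M_2}$ has a functional pd-tiling $(f,g)$ by step functions with
\[
\Lambda(f)=\Lambda(f_1)\Lambda(f_2),\qquad \Lambda(g)=\Lambda(g_1)\Lambda(g_2).
\]
If $f_1$ or $f_2$ violates (T2), then so does $f$, and likewise for $g$.
\end{lemma}

\begin{proof}
Let $\pi:\ZZ_{M_1M_2}\to\ZZ_{M_2}$ be reduction modulo $M_2$. Identify its kernel $L$ with $\ZZ_{M_1}$, and extend $f_1$ by zero outside $L$. Put
\[
f=f_1+\frac{|f_1|}{M_1}\,(f_2\circ\pi-\one_L),
\]
and define $g$ in the same way. The second term vanishes on $L$. So $f$ is a nonnegative step function with $f(0)=1$. Viewing Fourier transforms as functions of characters $\chi$, we have
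\[
\hat f(\chi)=
\begin{cases}
|f_1|\,\hat f_2(\chi)&\text{if $\chi$ is trivial on $L$},\\
\hat f_1(\chi|_L)&\text{otherwise}.
\end{cases}
\]
Hence $\hat f,\hat g\ge0$, $\hat f\hat g=M_1M_2\,\delta_0$ and $|f|=|f_1||f_2|$.

If $\chi$ has order $n$, then $\chi|_L$ has order $n/\gcd(n,M_2)$. For a power $s$ of a prime $\ell$, let $s'$ be $s$ times the largest power of $\ell$ dividing $M_2$. Then $S_F$ is the disjoint union of $S_{F_2}$ and $\{s':s\in S_{F_1}\}$, which gives the formula for $\Lambda(f)$. A failure of (T2) for $f_2$ is a failure for $f$ at the same order. A failure for $f_1$ at order $s_1\cdots s_k$ is a failure for $f$ at order $s'_1\cdots s'_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $(f,g)$ from Proposition \ref{block}, and apply Lemma \ref{stack} to the pairs $(f,g)$ and $(g,f)$. In the resulting functional pd-tiling of $\ZZ_{(prq)^2}$, both functions have defect $1$ and both violate (T2). The choice $r=p$ gives the period $p^4q^2$ for all $p<q$. Given three distinct primes, we take $q$ to be the largest of them.

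To multiply the period by an arbitrary $n$, apply Lemma \ref{stack} once more, with $(\delta_0,\one_{\ZZ_n})$ as the second pair. Both of its members have defect $1$.
\end{proof}

The defects can also cancel because of a numerical coincidence between different primes.

\begin{proof}[Proof of Theorem \ref{simple}(ii)]
We have
\[
\lambda(2,5,19)=\frac{104}{36}=\frac{26}{9}=\frac{312}{108}=\lambda(3,7,37).
\]
Let $(f,g)$ and $(\tilde f,\tilde g)$ be the corresponding pairs from Proposition \ref{block}. Applying Lemma \ref{stack} to $(f,g)$ and $(\tilde g,\tilde f)$ gives an admissible pair of period $190\cdot777=147630$, and neither of its members satisfies (T2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{types}]
By Theorem \ref{main}, (b) implies (a). Suppose that (b) fails, and let $T=\prod_i(n_i+1)$. Choose finite sets of primes $P_1,\dots,P_K$, each with more than $16^T$ elements, so that every prime in $P_{i+1}$ exceeds the square of every prime in $P_i$.

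There are at most two indices with $n_i\ge2$. For these, choose $p_i\in P_i$ arbitrarily. The product of the corresponding powers $p_i^{n_i}$ is rigid by Theorem \ref{two}. Now treat the indices with $n_i=1$ one at a time. By Theorem \ref{simple}(i), we can always choose $p_i\in P_i$ so that the product stays rigid. Hence (a) fails.
\end{proof}

\end{document}
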